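\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\BE}{\mathsf{BE}}
\newcommand{\NE}{\mathsf{NE}}
\DeclareMathOperator{\proj}{proj}

\title[Bayesian Equilibria without Common Priors]{A Short Proof of the Existence Theorem for Bayesian Equilibria without Common Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\citet{KS} proved that, under absolute continuity of beliefs, a game without a common prior has a Bayesian equilibrium exactly when a surrogate game has a Nash equilibrium. We give a short proof under the same hypotheses that invokes no selection theorem and no topology on mixed actions. Actions are indexed by the Cantor set, and each type that is not best responding switches to the optimal action with the least index. The one projection lemma that this requires is proved in full. An example shows that the theorem itself implies that lemma.
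\end{abstract}

\maketitle

\section{Introduction}

When beliefs do not come from a common prior, no given measure declares which types are negligible. A Bayesian equilibrium must therefore prescribe a best response at every type. The existence theorems of \citet{MW} and \citet{Balder}, and their extensions to discontinuous payoffs (e.g., \citealp{CM}), concern ex ante payoffs and do not directly deliver this. \citet{VZ} obtained equilibria of this kind for supermodular games, while \citet{Simon} and \citet{Hellman} showed that they can fail to exist even with finitely many actions.

\citet{KS} connected the two notions of equilibrium. They assume that a product measure dominates all beliefs, and they average payoffs over types to form a surrogate game. Their main theorem says that the original game has a Bayesian equilibrium if and only if some surrogate game has a Nash equilibrium. Their proof, the only one we know of, repairs a Nash equilibrium on null sets of types. To find the replacement strategy, they give the space of mixed actions the weak topology and establish joint measurability and upper semicontinuity of payoffs on that space. They then invoke a theorem of \citet{Rieder} on measurable maximizers, which in turn needs a selection result for each of the two admissible kinds of type space. For Borel type spaces, such maximizers go back to \citet{BP}. The textbook route to them passes through the separation theorems of Lusin and Novikov, the Kunugui--Novikov theorem, and the Kuratowski--Ryll-Nardzewski selection theorem \citep[see][Section 28]{Kechris}.

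In this paper, we prove the same theorem without appealing to any of these results. There are three simplifications. First, we repair with pure actions, which removes every step concerning the space of mixed actions. Second, we index actions by the Cantor set and take the least optimal index. The replacement strategy is then given by a formula, and its measurability reduces to that of the projection of a set with closed sections. Third, we prove this projection lemma directly. In the Borel case, a single separation argument, applied to finite truncations of the index, replaces the chain of theorems above. Beyond elementary measure theory and topology, the proof uses only the three basic facts listed below. It also shows that a pure Nash equilibrium is repaired into a pure Bayesian equilibrium.

The ingredients have a history. The surrogate game, the reweighting that makes its payoffs finite, and the idea of repairing on null sets are due to \citet{KS}. Selecting the least point of a closed section is the familiar d\'ebut of the theory of processes \citep{DM}. The statement of the projection lemma is classical. Its Borel case is a theorem of Novikov \citep[Theorem 28.8]{Kechris}, and our argument adapts Mokobodzki's proof of Novikov's separation theorem \citep[Theorem 28.5]{Kechris}. Its other case is the measurable projection theorem, for which we use the hull argument of Szpilrajn-Marczewski \citep[Section 29]{Kechris}. (See \citealp{ET} and \citealp{Theo} for other proofs of that case.) Our contribution is the shorter route from these ideas to the theorem.

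Section \ref{sec2} describes the game. Section \ref{sec3} proves the theorem and shows that the projection lemma cannot be avoided. The appendix proves that lemma.

\subsubsection*{Preliminaries}
We write $\B(X)$ for the Borel $\sigma$-algebra of a topological space $X$ and $\delta_x$ for the Dirac measure at $x$. A \emph{Borel space} is a homeomorphic copy of a Borel subset of a Polish space. A $\sigma$-algebra $\X$ is \emph{universally complete} if it contains every set that lies in its $\mu$-completion for all probability measures $\mu$ on $\X$. For $B\subset X\times Y$, the \emph{sections} of $B$ are the sets $B_x=\{y:(x,y)\in B\}$, and $\proj B=\{x:B_x\neq\varnothing\}$. The middle-thirds Cantor set is denoted by $C\subset[0,1]$. We use the following facts.
\begin{enumerate}
\item[(F1)] Every non-empty compact metrizable space is a continuous image of $C$ \citep[Theorem 4.18]{Kechris}.
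\item[(F2)] Every non-empty Borel subset of a Borel space is a continuous image of $\NN^{\NN}$ \citep[Theorem 13.7]{Kechris}.
\item[(F3)] Let $\rho$ be a probability kernel from $(X,\X)$ to $(Y,\Y)$. If $f:X\times Y\to\R$ is $\X\otimes\Y$-measurable and each $f(x,\cdot)$ is bounded, then $x\mapsto\int f(x,y)\rho(x,dy)$ is $\X$-measurable \citep[Chapter 3]{Kallenberg}.
\end{enumerate}

\section{Incomplete Information Game}
\label{sec2}

\subsection{Types and Beliefs}

The model and the three assumptions are those of \citet{KS}. A game $G$ has players $i=1,\ldots,n$, where $n\ge2$. There are non-empty measurable spaces $(T_0,\T_0)$ of payoff states and $(T_i,\T_i)$ of types of player $i$, and non-empty action spaces $A_i$. Let $T=\prod_{j=0}^nT_j$, with the product $\sigma$-algebra $\T$, and let $A=\prod_{i=1}^nA_i$. A subscript $-i$ deletes coordinate $i$, so that $T_{-i}$ still includes $T_0$.

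\begin{assumption}[Types and Actions]
\label{a1}
Each $A_i$ is compact and metrizable. For each player $i$, either \textup{(a)} $T_i$ is a Borel space and $\T_i=\B(T_i)$, or \textup{(b)} $\T_i$ is universally complete.
\end{assumption}

The beliefs of player $i$ are described by a probability kernel $\eta_i$ from $T_i$ to $T_{-i}$. The profile $\eta=(\eta_1,\ldots,\eta_n)$ need not be derived from a prior.

\begin{definition}[Absolute Continuity of Beliefs]
A product $\nu=\bigotimes_{j=0}^n\nu_j$ of probability measures $\nu_j$ on $(T_j,\T_j)$ \emph{dominates} $\eta$ if $\eta_i(t_i,\cdot)\ll\nu_{-i}$ for every player $i$ and every $t_i\in T_i$. \emph{Absolute continuity of beliefs} holds if such a $\nu$ exists.
\end{definition}

\subsection{Payoffs and Bayesian Equilibria}

Player $i$ has a $\B(A)\otimes\T$-measurable payoff function $u_i:A\times T\to\R$. Under Assumption \ref{a1}, $\B(A)=\bigotimes_i\B(A_i)$.

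\begin{assumption}
\label{a2}
There are measurable maps $\overline u_i:T_i\to[0,\infty)$ with $|u_i(a,t)|\le\overline u_i(t_i)$ for all $i$, $a$, and $t$.
\end{assumption}

\begin{assumption}
\label{a3}
Each $u_i(a_i,a_{-i},t)$ is upper semicontinuous in $a_i$ when $a_{-i}$ and $t$ are held fixed.
\end{assumption}

A \emph{strategy} of player $i$ is a probability kernel $\gamma_i$ from $T_i$ to $A_i$. It is \emph{pure} if every $\gamma_i(t_i,\cdot)$ is a Dirac measure. Under a profile $\gamma=(\gamma_1,\ldots,\gamma_n)$, type $t_i$ expects the payoff
\[
U_i(\gamma;t_i)=\int_{T_{-i}}\int_A u_i(a,t)\prod_{j=1}^n\gamma_j(t_j,da_j)\;\eta_i(t_i,dt_{-i}).
\]
This is measurable in $t_i$ by repeated use of (F3), and $|U_i(\gamma;t_i)|\le\overline u_i(t_i)$.

\begin{definition}
A profile $\gamma$ is a \emph{Bayesian equilibrium} of $G$ if
\begin{equation}
\label{eq:BE}
U_i(\gamma;t_i)\ge U_i(\gamma_i',\gamma_{-i};t_i)
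\end{equation}
for every player $i$, every strategy $\gamma_i'$, and every $t_i\in T_i$. We write $\BE$ for the set of these profiles.
\end{definition}

\section{Existence of Bayesian Equilibria}
\label{sec3}

Let $\M$ consist of the product probability measures $\nu$ that dominate $\eta$ and satisfy $\int\overline u_i\,d\nu_i<\infty$ for every player $i$. For $\nu\in\M$, the \emph{surrogate game} $G^*(\nu)$ is the normal-form game in which player $i$ chooses a strategy $\gamma_i$ and receives
\[
\int U_i(\gamma;t_i)\,\nu_i(dt_i).
\]
We write $\NE_\nu$ for its set of Nash equilibria.

\subsection{Main Results}

In the next two lemmas, $(X,\X)$ is a measurable space such that either (a) $X$ is a Borel space and $\X=\B(X)$, or (b) $\X$ is universally complete.

\begin{lemma}[Projection]
\label{lem:proj}
If $B\in\X\otimes\B(C)$ has closed sections, then $\proj B\in\X$.
\end{lemma}

A complete proof is given in Appendix \ref{app}. In case (a), we write $B$ as a decreasing intersection of Borel sets, each of which depends on only finitely many digits of the second coordinate. In case (b), we trap $\proj B$ between two measurable sets that differ by a null set.

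\begin{lemma}[Least Maximizer]
\label{lem:max}
Let $Y$ be a non-empty compact metrizable space, and let $g:X\times Y\to\R$ be $\X\otimes\B(Y)$-measurable and upper semicontinuous in $y$. Then there is a measurable map $b:X\to Y$ such that $b(x)$ maximizes $g(x,\cdot)$ for every $x\in X$.
\end{lemma}

\begin{proof}
Composing with a continuous surjection $C\to Y$ from (F1), we may assume that $Y=C$. For $c\in[0,1]$, let $v_c(x)$ be the maximum of $g(x,\cdot)$ on the non-empty compact set $C\cap[0,c]$. Each $v_c$ is measurable by Lemma \ref{lem:proj}, because
\[
\{v_c\ge\lambda\}=\proj\{(x,y):y\le c,\ g(x,y)\ge\lambda\},\qquad\lambda\in\R.
\]
The maximizers of $g(x,\cdot)$ form a non-empty compact subset of $C$. Let $b(x)$ be the least of them. Then $\{b\le c\}=\{v_c=v_1\}\in\X$ for every $c\in[0,1]$.
\end{proof}

We can now prove the theorem of \citet{KS}.

\begin{theorem}[Existence of Bayesian Equilibria]
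\label{thm}
Let Assumptions \ref{a1}--\ref{a3} and absolute continuity of beliefs hold. Then
\[
\BE\ne\varnothing\quad\text{if and only if}\quad\NE_\nu\ne\varnothing\text{ for some }\nu\in\M.
\]
More precisely, $\M\neq\varnothing$, and the following hold for every $\nu\in\M$.
\begin{enumerate}
\item[(i)] $\BE\subset\NE_\nu$.
\item[(ii)] For each $\gamma\in\NE_\nu$, there is $\gamma^*\in\BE$ with $\gamma_i^*(t_i,\cdot)=\gamma_i(t_i,\cdot)$ for every $i$ and $\nu_i$-almost every $t_i$. If $\gamma$ is pure, so is $\gamma^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a product measure that dominates $\eta$. For each player $i$, multiply its $i$th factor by the positive density $(1+\overline u_i)^{-1}$ and normalize. This preserves null sets and makes $\overline u_i$ integrable, so $\M\ne\varnothing$. Integrating \eqref{eq:BE} against $\nu_i$ gives (i).

For (ii), fix $\gamma\in\NE_\nu$. The payoff of type $t_i$ from the action $a_i$ against $\gamma_{-i}$ is
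\begin{equation}
\label{eq:g}
g_i(t_i,a_i)=\int_{T_{-i}}\int_{A_{-i}}u_i(a_i,a_{-i},t)\prod_{j\ne i}\gamma_j(t_j,da_j)\;\eta_i(t_i,dt_{-i}).
\end{equation}
For fixed $t_i$, the integrand is bounded. Hence $g_i$ is jointly measurable by (F3) and upper semicontinuous in $a_i$ by Fatou's lemma. By Fubini's theorem, every strategy $\gamma_i'$ satisfies
\begin{equation}
\label{eq:average}
U_i(\gamma_i',\gamma_{-i};t_i)=\int g_i(t_i,a_i)\,\gamma_i'(t_i,da_i).
\end{equation}
Let $b_i:T_i\to A_i$ be the maximizer of $g_i$ given by Lemma \ref{lem:max}. The regret
\[
r_i(t_i)=g_i(t_i,b_i(t_i))-U_i(\gamma;t_i)
\]
is measurable, and it is non-negative by \eqref{eq:average}. Its $\nu_i$-integral is the gain in $G^*(\nu)$ from deviating to the pure strategy $t_i\mapsto\delta_{b_i(t_i)}$, and this gain is at most zero. Thus $N_i=\{r_i>0\}$ is $\nu_i$-null. Define the strategy
\[
\gamma_i^*(t_i,\cdot)=
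\begin{cases}
\delta_{b_i(t_i)}&\text{if }t_i\in N_i,\\
\gamma_i(t_i,\cdot)&\text{if }t_i\notin N_i.
\end{cases}
\]
It is pure if $\gamma_i$ is, and by \eqref{eq:average} it is a best response to $\gamma_{-i}$ at every type.

The set of $t_{-i}$ with $t_j\in N_j$ for some player $j\ne i$ is $\nu_{-i}$-null, and therefore $\eta_i(t_i,\cdot)$-null for \emph{every} $t_i$. So replacing $\gamma_{-i}$ by $\gamma_{-i}^*$ in \eqref{eq:g} changes no value of $g_i$. It follows that $\gamma_i^*$ is also a best response to $\gamma_{-i}^*$ at every type, that is, $\gamma^*\in\BE$.
\end{proof}

The conditions on the type spaces entered only through Lemma \ref{lem:proj}. The following example shows that the implication $\NE_\nu\neq\varnothing\Rightarrow\BE\neq\varnothing$ gives that lemma back. Consequently, any proof of Theorem \ref{thm} also proves Lemma \ref{lem:proj}, and the conclusion of the lemma is exactly what the theorem requires of a type space.

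\begin{example}[Necessity of the Projection Property]
Let $(X,\X)$ be any measurable space, let $x_0\in X$, and let $B\in\X\otimes\B(C)$ have closed sections. Take two players, with $T_1=X$ and $A_1=C$, and let $T_0$, $T_2$, and $A_2$ be singletons. Set $u_1(a,t)=1_B(t_1,a_1)$ and $u_2=0$, and let player 2 hold the belief $\delta_{x_0}$ about $t_1$. Assumptions \ref{a2} and \ref{a3} hold with $\overline u_i=1$, and $\nu_1=\delta_{x_0}$ determines a measure $\nu\in\M$. A constant action that maximizes $1_B(x_0,\cdot)$ gives a Nash equilibrium of $G^*(\nu)$. If the game has a Bayesian equilibrium $\gamma^*$, then
\[
\proj B=\{x\in X:U_1(\gamma^*;x)=1\}\in\X.
\]
\end{example}

\begin{remark*}
If $u_i$ is continuous in $a_i$, then so is $g_i$, by dominated convergence. Each $v_c$ in the proof of Lemma \ref{lem:max} is then a supremum over a countable dense subset of $C\cap[0,c]$, so it is measurable without Lemma \ref{lem:proj}. For such a player, Theorem \ref{thm} allows an arbitrary measurable space of types.
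\end{remark*}

\begin{remark*}
\citet{KS} also show that $\BE=\bigcap_{\nu\in\M}\NE_\nu$. Their device of adding an atom gives this in a few lines. One inclusion is Theorem \ref{thm}(i). For the other, let $\gamma$ lie in every $\NE_\nu$, and let $D\in\T_i$ be the set of types at which a given $\gamma_i'$ violates \eqref{eq:BE}. Switching to $\gamma_i'$ on $D$ alone is not profitable in any surrogate game, so $\nu_i(D)=0$ for all $\nu\in\M$. But $\M$ is non-empty and is stable under replacing $\nu_i$ by $(\nu_i+\delta_{t_i})/2$, for any $t_i\in T_i$. Hence $D=\varnothing$.
\end{remark*}

\appendix

\section{Omitted Proofs}
\label{app}

We prove Lemma \ref{lem:proj}. Put $Z=X\times C$. We may assume that $\varnothing\ne B\ne Z$.

For a continuous map $h$ from $\NN^{\NN}$ to a metrizable space and a finite string $s$ of natural numbers, let $h[s]$ be the image under $h$ of the sequences that begin with $s$. Write $sm$ for $s$ followed by $m$, and $\alpha|l$ for the first $l$ terms of $\alpha\in\NN^{\NN}$. Then $h[s]=\bigcup_mh[sm]$, and by continuity,
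\begin{equation}
\label{eq:shrink}
\text{every neighborhood of $h(\alpha)$ contains $h[\alpha|l]$ for all large $l$.}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:proj} in case \textup{(a)}]
Each $y\in C$ has a unique ternary expansion with digits $0$ and $2$. For $k\ge1$, let $q_k:Z\to Z$ be the continuous map that keeps $x$ and replaces all digits of $y$ after the $k$th by $0$. Let $q_0$ be the identity. Set $S_0=Z\setminus B$ and $S_k=q_k(B)$ for $k\ge1$. If $q_k(x,y)\in S_k$ for some $k\ge 1$, then $y$ is within $3^{-k}$ of a point of $B_x$. Since $B_x$ is closed,
\begin{equation}
\label{eq:empty}
\bigcap_{k\ge0}q_k^{-1}(S_k)=\varnothing.
\end{equation}
Call a sequence $(E_k)_{k\ge0}$ of subsets of $Z$ \emph{separated} if there are Borel sets $H_k\supset E_k$ with $\bigcap_{k\ge0}q_k^{-1}(H_k)=\varnothing$. We claim that $(S_k)$ is separated.

If $(E_k)$ is not separated and $E_j=\bigcup_{m\in\NN}E_j^m$ for some index $j$, then replacing $E_j$ by a suitable $E_j^m$ leaves the sequence not separated. Indeed, if $(H_k^m)_k$ separated the $m$th replacement for every $m$, then the sets $H_j=\bigcup_mH_j^m$ and $H_k=\bigcap_mH_k^m$, $k\neq j$, would separate $(E_k)$.

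Suppose that $(S_k)$ is not separated. By (F2), applied to $B$ and $Z\setminus B$, each $S_k$ is the image of a continuous map $h_k:\NN^{\NN}\to Z$. Start with empty strings $s_0,s_1,\ldots$ and visit the indices in an order in which each occurs infinitely often. On visiting $j$, append one term to $s_j$ so that $(h_k[s_k])_k$ is still not separated, as the preceding paragraph allows. Each $s_k$ grows into some $\alpha_k\in\NN^{\NN}$. Let $z_k=h_k(\alpha_k)\in S_k$. By \eqref{eq:empty}, $q_j(z_0)\ne z_j$ for some $j\ge1$. Choose disjoint open sets $V\ni q_j(z_0)$ and $W\ni z_j$. By \eqref{eq:shrink}, at some finite stage,
\[
h_0[s_0]\subset q_j^{-1}(V)\quad\text{and}\quad h_j[s_j]\subset W.
\]
The sequence at that stage is separated by $H_0=q_j^{-1}(V)$, $H_j=W$, and $H_k=Z$ for all other $k$. This contradiction proves the claim.

Now let $(H_k)$ separate $(S_k)$, and put $B^m=\bigcap_{k=1}^mq_k^{-1}(H_k)$. These Borel sets decrease and contain $B$. Their intersection misses $H_0\supset Z\setminus B$, so it equals $B$. Whether $(x,y)\in B^m$ depends only on $x$ and the first $m$ digits of $y$. Hence $B^m$ has compact sections, and $\proj B^m$ is a finite union of Borel sets of the form $\{x:(x,y)\in B^m\}$. A decreasing sequence of non-empty compact sets has a non-empty intersection, so $\proj B=\bigcap_m\proj B^m\in\X$.
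\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:proj} in case \textup{(b)}]
The set $B$ lies in the $\sigma$-algebra generated by countably many measurable rectangles $E_k\times F_k$, $k\ge1$. Define the measurable map $\varphi:X\to C$ by $\varphi=\sum_k2\cdot3^{-k}1_{E_k}$. The sets $\{(x,y):(\varphi(x),y)\in B'\}$ with $B'\in\B(C\times C)$ form a $\sigma$-algebra containing these rectangles, so $B$ is one of them. Applying (F2) to the corresponding $B'$ and taking first coordinates, we obtain a continuous $h:\NN^{\NN}\to C$ with
\[
\proj B=\varphi^{-1}(\proj B')=\varphi^{-1}\bigl(h(\NN^{\NN})\bigr).
\]

Fix a probability measure $\mu$ on $\X$. For each string $s$, consider the sets $H\in\X$ with
\[
\varphi^{-1}(h[s])\subset H\subset\varphi^{-1}\bigl(\overline{h[s]}\bigr),
\]
where the bar denotes closure. This family contains the right-hand set and is closed under countable intersections, so it has a member $H_s$ of least measure. Since $H_s\cap\bigcup_mH_{sm}$ is also a member, the countable union
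\[
N=\bigcup_s\Bigl(H_s\setminus\bigcup_mH_{sm}\Bigr)
\]
is $\mu$-null. If $x\in H_\varnothing\setminus N$, we can choose $\alpha\in\NN^{\NN}$ term by term so that $x\in H_{\alpha|l}$ for all $l$. Then $\varphi(x)\in\bigcap_l\overline{h[\alpha|l]}=\{h(\alpha)\}$ by \eqref{eq:shrink}, so $x\in\proj B$. Thus
\[
H_\varnothing\setminus N\subset\proj B\subset H_\varnothing,
\]
and $\proj B$ lies in the $\mu$-completion of $\X$. As $\mu$ was arbitrary and $\X$ is universally complete, $\proj B\in\X$.
\end{proof}

\end{document}
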